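\documentclass[12pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\POLY}{\mathrm{POLY}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Int}{\mathsf{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Optimal Amortization of Linear Homomorphic Secret Sharing Schemes with Short Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Homomorphic Secret Sharing} (HSS) scheme, $s$ servers compute locally on shares of secret inputs, and a client recovers the result from their answers. For $t$-private linear schemes and degree-$d$ polynomials over $\F_q$, the best download rate is $1-dt/s$. Blackwell and Wootters (ITCS 2024) showed that a scheme with this rate must be \emph{amortized} over $j(s-dt)$ instances for some integer $j$. They proved that $q^j\ge s-1$ is sufficient and conjectured that it is essentially necessary. Their lower bound on $q^j$ can be as small as about $s/2$. Their conjecture is the MDS conjecture for \emph{additive} codes, to which the recent proofs of the linear MDS conjecture do not apply.

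We prove the conjecture asymptotically for schemes with short shares. There is an absolute constant $c>0$ such that, for large $s$, over every finite field and for all $d\ge2$ and $t\le (s-2)/d$, an optimal-rate linear scheme either has $q^j>s-s^{1-c}$ or has input shares of at least $s^{c\min\{t,s^c\}-3}$ symbols. For schemes with polynomial-size shares and $t$ above a constant, this determines the least possible amortization exactly, for all $s$ outside a set of density zero. The proof shows that short shares give an additive MDS code whose interpolation maps have low rank, and that any such code over an alphabet of size $Q$ has length at most $Q+Q^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Homomorphic Secret Sharing} (HSS)~\cite{Ben86,BGI16,BGILT18} lets a group of servers compute on secret data without interacting. Each input is split into $s$ \emph{input shares}, one per server, so that any $t$ servers learn nothing about it. Given a function $f$, each server turns its input shares into an \emph{output share}. A client downloads the output shares and recovers the value of $f$.

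We study information-theoretic schemes for polynomials of degree $d$ over $\F_q$, in which sharing and reconstruction are linear. Such a scheme has three basic costs. The \emph{download rate} is the length of the result divided by the total length of the output shares. The \emph{amortization} $\ell$ is the number of instances that are evaluated together. The \emph{share size} $r$ is the number of symbols of $\F_q$ in one input share. Fosli, Ishai, Kolobov and Wootters determined the best rate.

\begin{theorem}[\cite{FIKW22}]\label{thm:FIKW}
A $t$-private, $s$-server linear HSS scheme for degree-$d$ polynomials has download rate at most $(s-dt)/s$. This rate is attained with $\ell=j(s-dt)$ whenever $q^j\ge s$.
\end{theorem}

Blackwell and Wootters then asked how much amortization this rate requires.

\begin{theorem}[\cite{BW24a}]\label{thm:BW}
Let $dt\ge2$ and $s-dt\ge2$. Every optimal-rate linear scheme has $\ell=j(s-dt)$ for an integer $j$ with $q^j\ge\max\{dt,s-dt\}+1$. Conversely, such a scheme exists whenever $q^j\ge s-1$.
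\end{theorem}

In a few exceptional cases their construction also allows $q^j=s-2$, and they conjectured that it is optimal. The two bounds on $q^j$ differ by a factor of up to two. For binary secrets and rate $1/2$, they leave the least amortization undetermined for every $s$ that is not within two of a power of two.

By the characterization in~\cite{BW24a}, an optimal-rate scheme exists exactly when there is an $\F_q$-linear MDS code of length $s$ and dimension $dt$ over the alphabet $\F_q^j$. Such a code is additive, but it need not be linear over $\F_{q^j}$. The MDS conjecture for linear codes was recently proved~\cite{CHWZ26}, but the proof depends on the multiplication of the alphabet. For general additive codes of constant rate, we know of no published bound that improves the leading constant in Bush's bound of 1952~\cite{Bus52}, which is the bound in Theorem~\ref{thm:BW}.

The passage from a code to a scheme in~\cite{BW24a} uses CNF sharing, which has share size $\binom{s-1}{t}$. This is superpolynomial once $t$ grows, so the characterization does not distinguish efficient schemes from inefficient ones. Two questions arise.
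\begin{itemize}
\item[(1)] Can an \emph{efficient} optimal-rate scheme use less amortization than the schemes built from Reed--Solomon codes?
\item[(2)] What does a bound on the share size say about the underlying code?
\end{itemize}

\subsection{Main Results}\label{sec:results}

\paragraph{(1) Less amortization requires very long shares.}
Our main result closes the factor-two gap, over every field and at every rate, unless the shares are very long.

\begin{theorem}[Limitations on amortization. (Informal, see Theorem~\ref{thm:main})]\label{thm:maininformal}
There is an absolute constant $c>0$ such that the following holds for all large $s$. Let $d\ge2$ and $s-dt\ge2$. An optimal-rate linear HSS scheme with amortization $j(s-dt)$ and share size $r$ satisfies
\[
q^j>s-s^{1-c}\qquad\text{or}\qquad r\ge s^{\,c\min\{t,\,s^c\}-3}.
\]
\end{theorem}

The local computation of the servers is unrestricted. When $t$ is large but at most $s^c$, the second alternative reads $r\ge s^{\Omega(t)}$. This matches the size of CNF shares up to the constant in the exponent. When $t\ge s^c$, it gives $r\ge 2^{s^{c}}$.

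Shamir sharing over an extension field attains $q^j\ge s$ with polynomial-size shares (Appendix~\ref{sec:construction}). So among schemes with polynomial-size shares and $t$ above a constant, the least amortization is exactly
\[
(s-dt)\lceil\log_q s\rceil,
\]
unless a power of $q$ lies strictly between $s-s^{1-c}$ and $s$ (Corollary~\ref{cor:amortization}). For a given $q$, only $O(x^{1-c})$ values $s\le x$ are exceptional.

\paragraph{(2) An asymptotic MDS theorem for additive codes of low interpolation rank.}
In an MDS code of dimension $k$, each set $S$ of $k$ coordinates has an interpolation map $\Int_S$, which extends values on $S$ to a codeword. Write $S=T\cup T'$ with $|T|=t$. We define the \emph{$t$-interpolation rank} to be the least $R$ such that every $T$ can be summarized by a vector of length $R$ on which $\Int_{T\cup T'}$ depends linearly. A scheme with share size $r$ gives a code of rank $r\cdot\mathrm{poly}(s)$ (Lemma~\ref{lem:rank}). Theorem~\ref{thm:maininformal} then follows from a statement about codes.

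\begin{theorem}[Limitations on additive MDS codes. (Informal, see Theorem~\ref{thm:codes})]
Let $t\le k/2$ be larger than an absolute constant. If an additive MDS code of dimension $k$ and redundancy at least two, over an alphabet of large size $Q$, has $t$-interpolation rank less than $Q^{c\min\{t,Q^c\}}$, then its length is less than $Q+Q^{1-c}$.
\end{theorem}

\paragraph{What we do not prove.}
The full conjecture of~\cite{BW24a} remains open. We give no new bound on amortization for CNF-size shares, for bounded $t$, or for $d=1$ (see Remark~\ref{rem:d1}). We also do not remove the term $s^{1-c}$. The constant $c$ is small, and we have not tried to optimize it.

\subsection{Technical Overview}\label{sec:tech}

Shortening an MDS code on a set $B$ of $k-2$ coordinates leaves a code of dimension two, which has at most $Q+1$ coordinates. This gives $s\le Q+k-1$. The loss of $k-2$ occurs because the coordinates in $B$ are not counted. For a Reed--Solomon code, shortening does not move the remaining evaluation points. The pictures for different sets $B$ can therefore be superimposed, and all $s$ coordinates fit into one of them. In a general code, the position of a coordinate may depend on $B$. We show that it \emph{must} depend strongly on $B$ if the code is too long, and that it \emph{cannot} if the interpolation rank is low.

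\paragraph{Random shortening and pinning.}
We shorten on a random set $B$, down to a small dimension $J$. Each remaining coordinate then has a \emph{position}, which is a subspace of a fixed space. We reveal the positions of about $Q^{3/4}$ random coordinates. This says little about $B$, so almost every coordinate still has a fair chance of surviving. It also makes the positions of further coordinates nearly independent. In particular, positions sampled from different shortenings are very likely to occur together in a single shortening.

\paragraph{There are only about $Q$ positions.}
If we project down to dimension two, two independently sampled positions collide with probability at least about $1/Q$, by counting. Near-independence shows that the projection creates almost none of these collisions. So they are already present in dimension $J$. If $s$ is noticeably larger than $Q$, then many pairs of \emph{different} coordinates must occupy nearly the same position in different shortenings.

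\paragraph{Low rank keeps positions in place.}
Suppose that many coordinates can take two very different positions. Using a form of the Sauer--Shelah lemma, we find a large pool of coordinates, with two positions each, for which \emph{every} combination $\sigma$ of positions is realized by some shortening. For a set $U$ of $J-1$ pool coordinates, consider the normalized codeword that vanishes on $U$, as a function of $\sigma$. We show that, for many $U$, it has high degree. Otherwise a leading coefficient would be a nonzero vector that vanishes at both positions of almost every coordinate of $U$, and these are too many conditions. On the other hand, low rank gives a linear relation among these functions. If the sets $U$ are nearly disjoint, the relation forces one of the functions to have low degree.

Together, the last two steps give a single shortening in which many pairs of coordinates are nearly redundant. This contradicts the MDS property.

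\subsection{Related Work}\label{sec:related}

The closest works are~\cite{FIKW22} and~\cite{BW24a}. Blackwell and Wootters later showed that the amortization can drop to $O(s)$ if the rate is slightly below optimal~\cite{BW24b}. HSS for products is closely related to multiplicative secret sharing~\cite{CDM00,BIW10}, and our use of sharings that vanish on prescribed sets is standard there. Mirandola and Z\'emor~\cite{MZ15} proved that, under suitable hypotheses, linear codes whose coordinatewise product is extremal are Reed--Solomon codes. Our result is similar in spirit. However, it allows shares that are superpolynomially longer than the output symbols, and it allows arbitrary local maps in place of the product.

For linear codes, Ball~\cite{Bal12} proved the MDS conjecture over prime fields. Recent preprints treat a linear range of dimensions in odd characteristic~\cite{Fan26}, even characteristic~\cite{CH26} (which also reports an independent proof by Kumar), and finally all fields~\cite{CHWZ26}. These results settle the conjecture of~\cite{BW24a} when the underlying code is $\F_{q^j}$-linear. We do not use them. For additive codes, the conjecture has been verified over some small alphabets~\cite{BGL20}, and long codes with suitable linear projections are known to be equivalent to linear codes~\cite{AB22}. There are additive MDS codes that are not equivalent to linear ones~\cite{PS26}. See~\cite{BLP24} for further bounds on additive codes and~\cite{Ald26} for unrestricted codes.

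Several of our tools come from elsewhere. Conditioning on a few random coordinates to remove correlations is known as pinning or correlation rounding~\cite{Mon08,RT12}. The idea that a small sample confines the rest of a configuration underlies the container method~\cite{KW82}, which has been used to count planar arcs~\cite{BRN}. We also use Pajor's form~\cite{Paj85} of the Sauer--Shelah lemma, and the polynomial designs of Nisan and Wigderson~\cite{NW94}.

\subsection{Open Questions and Future Directions}\label{sec:next}

\begin{itemize}
\item Can the restriction on the share size be removed? This is equivalent to an asymptotic MDS conjecture for all additive codes. In the proof of Theorem~\ref{thm:codes}, the rank hypothesis enters only through Lemma~\ref{lem:stable}.
\item For schemes with short shares, can $s-s^{1-c}$ be replaced by the conjectured threshold?
\item When $t=\Theta(s)$, can the bound on the share size be raised to $2^{\Omega(s)}$?
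\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and standard tools. Section~\ref{sec:rank} turns a scheme with short shares into a code of low interpolation rank. Section~\ref{sec:codes} bounds the length of such codes and derives the results on HSS. Appendix~\ref{sec:construction} recalls the matching construction.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $[s]=\{1,\dots,s\}$, and $p$ is the characteristic of $\F_q$. Spans, duals and $\dim$ are taken over $\F_p$ unless we say otherwise. Logarithms without a base, entropies and divergences are natural.

\subsection{Homomorphic Secret Sharing}

Let $\POLY_{d,m}(\F_q)$ be the set of polynomials of degree at most $d$ in $m$ variables. We always assume $m\ge d$. We use the model of~\cite{FIKW22,BW24a}.

\begin{definition}[Linear HSS]\label{def:HSS}
An $s$-server linear HSS scheme for $\POLY_{d,m}(\F_q)^\ell$ with \emph{share size} $r$ consists of three maps.
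\begin{itemize}
\item $\Share$ is an $\F_q$-linear map that takes a secret in $\F_q$ and a uniformly random vector to a \emph{sharing} in $(\F_q^r)^s$. Server $v$ receives the $v$-th component. Each of the $\ell m$ secrets in $\mathbf{x}^{(1)},\dots,\mathbf{x}^{(\ell)}\in\F_q^m$ is shared independently.
\item $\Eval$ is an arbitrary map that takes $f_1,\dots,f_\ell\in\POLY_{d,m}(\F_q)$, an index $v$, and the shares of server $v$ to an output share $z_v\in\F_q^{n_v}$.
\item $\Rec$ is an $\F_q$-linear map such that $\Rec(z_1,\dots,z_s)=(f_i(\mathbf{x}^{(i)}))_{i\in[\ell]}$ always holds.
\end{itemize}
The scheme is \emph{$t$-private} if the distribution of any $t$ components of a sharing does not depend on the secret. It has \emph{optimal rate} if $\ell/\sum_v n_v=(s-dt)/s$.
\end{definition}

Our lower bound uses only the functions $f_i=x_1\cdots x_d$. It holds, with the same proof, if each of the $\ell m$ secrets has its own linear map $\Share$.

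\subsection{Additive MDS Codes}

Let $V=\F_p^h$ and $Q=p^h$. An \emph{additive MDS code} of length $s$ and dimension $k$ is an $\F_p$-subspace $\cC\subseteq V^s$ whose projection to any $k$ coordinates is a bijection onto $V^k$. We call the elements of $[s]$ \emph{labels}. For a set $S$ of $k$ labels, the \emph{interpolation map} $\Int_S:V^s\to\cC$ sends a word to the unique codeword that agrees with it on $S$.

\begin{theorem}[\cite{Bus52}; see also \cite{BW24a}]\label{thm:bush}
If an additive MDS code has $2\le k\le s-2$, then $k\le Q-1$ and $s-k\le Q-1$.
\end{theorem}

\begin{definition}[Interpolation rank]\label{def:rank}
Let $t\le k$. The \emph{$t$-interpolation rank} of $\cC$ is the least $R$ with the following property. There are vectors $a^T\in\F_p^R$, indexed by the $t$-sets $T\subseteq[s]$, and linear maps $\Lambda_{T'}:\F_p^R\to\mathrm{Hom}(V^s,\cC)$, indexed by the $(k-t)$-sets $T'\subseteq[s]$, such that
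\[
\Int_{T\cup T'}=\Lambda_{T'}(a^T)\qquad\text{whenever }T\cap T'=\emptyset.
\]
\end{definition}

\subsection{Divergence and Shattering}

We use three standard facts about distributions $\nu,\nu'$ on a finite set~\cite{CT06}.
\begin{itemize}
\item[(D1)] If $\nu$ is supported on $A$, then $\KL(\nu\|\nu')\ge-\log\nu'(A)\ge1-\nu'(A)$.
\item[(D2)] For every event $A$, we have $\KL(\nu\|\nu')\ge2(\nu(A)-\nu'(A))^2$.
\item[(D3)] If $\nu'$ is a product distribution, then $\KL(\nu\|\nu')$ is at least the sum of the divergences between the marginals on any disjoint sets of coordinates.
\end{itemize}
A set $\mathcal{A}\subseteq\{0,1\}^N$ \emph{shatters} $I\subseteq[N]$ if its projection to $I$ is all of $\{0,1\}^I$.

\begin{lemma}[\cite{Paj85}]\label{lem:pajor}
Every $\mathcal{A}\subseteq\{0,1\}^N$ shatters at least $|\mathcal{A}|$ subsets of $[N]$.
\end{lemma}

\section{HSS with Short Shares and Codes of Low Interpolation Rank}\label{sec:rank}

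Part (i) of the next lemma is due to~\cite{BW24a}, where it is stated for the dual code. We include the argument because part (ii) builds on it. The point of part (ii) is that optimal rate forces $\Eval$ to behave additively on the sharings we need.

\begin{lemma}\label{lem:rank}
Consider a $t$-private, $s$-server, optimal-rate linear HSS scheme for $\POLY_{d,m}(\F_q)^\ell$ with share size $r$. Let $k=dt$, and assume $0<k<s$.
\begin{itemize}
\item[(i)] Every server sends $j=\ell/(s-k)$ symbols, and $\cC=\ker\Rec$ is an additive MDS code of dimension $k$ over $V=\F_q^j$.
\item[(ii)] The $t$-interpolation rank of $\cC$ is at most $\ell sr\log_pq$.
\end{itemize}
\end{lemma}

\begin{proof}
The zero vector is a sharing of $0$. By privacy, for each $t$-set $T$ there is therefore a sharing of $1$ that vanishes on $T$.

Let every $f_i$ be $x_1\cdots x_d$, and fix $i\in[\ell]$. Let $E_i(a_1,\dots,a_d)$ be the vector of output shares when the first $d$ secrets of instance $i$ have sharings $a_1,\dots,a_d$ and all other secrets have the zero sharing. Define
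\[
\Delta_i(a_1,\dots,a_d)=\sum_{\epsilon\in\{0,1\}^d}(-1)^{d-\epsilon_1-\cdots-\epsilon_d}\,E_i(\epsilon_1a_1,\dots,\epsilon_da_d).
\]
The $v$-th component of $\Delta_i$ depends only on the $v$-th components of $a_1,\dots,a_d$, and it is zero if any of them is zero. If the $a$'s share $x_1,\dots,x_d$, then
\begin{equation}\label{eq:delta}
\Rec(\Delta_i(a_1,\dots,a_d))=x_1\cdots x_d\,\mathbf{e}_i,
\end{equation}
where $\mathbf{e}_i$ is the $i$-th unit vector of $\F_q^\ell$.

(i) Given a $k$-set $S$, split it into $d$ sets of size $t$, and use sharings of $1$ that vanish on these sets. By \eqref{eq:delta}, each $\mathbf{e}_i$ has a preimage under $\Rec$ that vanishes on $S$. Hence $\sum_{v\notin S}n_v\ge\ell$. Optimal rate says that the average of this sum over $S$ is $\ell$, so equality holds for every $S$. Thus all $n_v$ equal $j$, and $\Rec$ is a bijection from the words vanishing on $S$ to $\F_q^\ell$. This proves (i).

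(ii) Let $a^{T}_i$ be a sharing of $1$, for the first secret of instance $i$, that vanishes on $T$. Put $a^T=(a^T_i)_{i\in[\ell]}$, viewed as a vector of length $\ell sr\log_pq$ over $\F_p$.

Fix a $(k-t)$-set $T'$. Split it into $d-1$ sets of size $t$, and choose sharings $a_2,\dots,a_d$ of $1$ that vanish on these sets. Let $\varphi_i(a)=\Delta_i(a,a_2,\dots,a_d)$. Then $\varphi_i(a)$ vanishes on $T'$, and $\varphi_i(0)=0$. For any sharing $a$ and any $t$-set $T$ disjoint from $T'$, we have
\begin{equation}\label{eq:additive}
\varphi_i(a+a^T_i)=\varphi_i(a)+\varphi_i(a^T_i).
\end{equation}
Indeed, the difference of the two sides lies in $\cC$ by \eqref{eq:delta}. It vanishes on $T'$, and it vanishes on $T$ because $a^T_i$ does. A codeword with $k$ zeros is zero.

Now suppose $\sum_T\lambda_Ta^T=0$, where $\lambda_T\in\F_p$ and the sets $T$ are disjoint from $T'$. Repeated use of \eqref{eq:additive} gives $\sum_T\lambda_T\varphi_i(a^T_i)=0$ for every $i$. Applying $\Rec$ gives $\sum_T\lambda_T=0$. For every $w\in V^s$,
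\[
w-\Int_{T\cup T'}(w)=\sum_{i=1}^{\ell}\Rec(w)_i\,\varphi_i(a^T_i),
\]
since both sides vanish on $T\cup T'$ and have the same image under $\Rec$. It follows that $\sum_T\lambda_T\Int_{T\cup T'}=0$. So the assignment $a^T\mapsto\Int_{T\cup T'}$ respects all linear relations, and it extends to a linear map $\Lambda_{T'}$.
\end{proof}

\section{Codes of Low Interpolation Rank}\label{sec:codes}

We first state the bound for codes and derive its consequences for HSS. Throughout, $\gamma=10^{-4}$.

\begin{theorem}[Limitations on additive MDS codes]\label{thm:codes}
There is an absolute constant $Q_0$ such that the following holds for every prime power $Q\ge Q_0$. Let $\cC$ be an additive MDS code of length $s$ and dimension $k\le s-2$ over an alphabet of size $Q$, and let $10^4\le t\le k/2$. If $s\ge Q+Q^{1-\gamma}$, then the $t$-interpolation rank $R$ of $\cC$ satisfies
\[
R\ge Q^{\min\{t,\,Q^\gamma\}/(4\cdot10^6)}.
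\]
\end{theorem}

\begin{theorem}[Limitations on amortization]\label{thm:main}
Let $c=10^{-7}$. There is an absolute constant $s_0$ such that the following holds for every prime power $q$ and all $s\ge s_0$, $d\ge2$ and $t\ge1$ with $s-dt\ge2$. Suppose that a $t$-private, $s$-server, optimal-rate linear HSS scheme for $\POLY_{d,m}(\F_q)^\ell$ has share size $r$ and amortization $\ell=j(s-dt)$. If $q^j\le s-s^{1-c}$, then
\[
r\ge s^{\,c\min\{t,\,s^c\}-3}.
\]
\end{theorem}

\begin{proof}
If $t<10^4$, the exponent is negative and there is nothing to prove. Otherwise let $\cC$ be the code from Lemma~\ref{lem:rank}, with $Q=q^j$ and $k=dt\ge2t$. Its $t$-interpolation rank is at most $(s-k)sr\log_pQ\le s^3r$. We have $s\ge Q+Q^{1-\gamma}$ by hypothesis, and $Q\ge s/2\ge\sqrt{s}$ by Theorem~\ref{thm:bush}. So Theorem~\ref{thm:codes} gives $s^3r\ge s^{c\min\{t,s^c\}}$.
\end{proof}

\begin{corollary}[Amortization with polynomial-size shares]\label{cor:amortization}
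For every $C\ge2$ there is a $t_0$ such that the following holds for all $q$, $t\ge t_0$, $d\ge2$ and $s\ge dt+2$. Suppose that no power of $q$ lies strictly between $s-s^{1-c}$ and $s$. Then the least amortization of an optimal-rate linear HSS scheme with share size at most $s^C$ is $(s-dt)\lceil\log_qs\rceil$.
\end{corollary}

\begin{proof}
Since $s>t\ge t_0$, a large enough $t_0$ ensures $s\ge s_0$ and $c\min\{t,s^c\}-3>C$. Theorem~\ref{thm:main} gives $q^j>s-s^{1-c}$, and hence $q^j\ge s$. The scheme in Appendix~\ref{sec:construction}, with $j=\lceil\log_qs\rceil$, has share size $j(s-dt)\le s^2$.
\end{proof}

\begin{remark}\label{rem:d1}
For $d=1$, short shares put no restriction on the code. Given any optimal-rate scheme, one can instead share $x$ by independent uniform preimages of $x\mathbf{e}_1,\dots,x\mathbf{e}_\ell$ under $\Rec$, which has share size $j\ell$. The same is true for bounded $t$, where CNF shares have polynomial size.
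\end{remark}

The rest of this section proves Theorem~\ref{thm:codes}.

\subsection{Shortened Codes and Positions}\label{sec:setup}

Let $\cC\subseteq V^s$ be as in Theorem~\ref{thm:codes}, with $V=\F_p^h$. All estimates below hold once $Q$ exceeds an absolute constant. Put
\[
\delta=Q^{-\gamma},\qquad b=s-k,\qquad \kappa=\big\lfloor\gamma\min\{t,Q^\gamma\}\big\rfloor,\qquad J=10^4\kappa.
\]
Then $\kappa\ge1$ and $J\le\min\{t,Q^\gamma\}$. Since $s\ge(1+\delta)Q$, Theorem~\ref{thm:bush} gives $s\le2Q$ and $b,k\ge\delta Q$. As $\kappa\ge\gamma\min\{t,Q^\gamma\}/2$, it is enough to derive a contradiction from
\begin{equation}\label{eq:lowrank}
R^2<Q^{\kappa/100}.
\end{equation}

Fix disjoint sets $O,P\subseteq[s]$ of size $J$, and a label $v_0\in O$. The set $O$ will supply coordinates, and $P$ will serve as padding. Let $\Omega=[s]\setminus(O\cup P)$ and $\beta=b/|\Omega|$, so that $\delta/2\le\beta<1$. Let $\nu$ be the distribution of a subset of $\Omega$ that contains each label independently with probability $1-\beta$.

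The size of a $\nu$-random set has integer mean $k-2J$. So $k-2J$ is its most likely size, and has probability at least $1/(s+1)$. For a set of this size, some initial segment of $\Omega$ contains exactly $t-J$ of its elements. Hence there is a partition $\Omega=\Omega_1\cup\Omega_2$ such that the sets
\begin{equation}\label{eq:XY}
X\cup Y,\qquad X\subseteq\Omega_1,\quad|X|=t-J,\qquad Y\subseteq\Omega_2,\quad|Y|=k-t-J,
\end{equation}
have total $\nu$-measure at least $(s+1)^{-2}$. Fix this partition. Call $B$ \emph{admissible} if $B=P\cup X\cup Y$ with $X,Y$ as in \eqref{eq:XY}. Then $|B|=k-J$ and $|\Omega\setminus B|=b$.

For admissible $B$, restriction to $O$ identifies the shortened code $\{y\in\cC:y|_B=0\}$ with $V^J$. Let $\cE=(V^J)^*$, which has dimension $Jh$.

\begin{definition}[Positions and columns]
For $u\notin B$, the \emph{position} $L^B_u\subseteq\cE$ is the space of functionals $y\mapsto\psi(y_u)$, $\psi\in V^*$, on the shortened code. The \emph{columns} of $B$ are the $b$ pairs $(u,L^B_u)$ with $u\in\Omega\setminus B$.
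\end{definition}

The MDS property takes the following form.

\begin{observation}\label{obs:mds}
Fix an admissible $B$. Each position $L_u^B$ has dimension $h$, and $\cE$ is the direct sum of the positions of any $J$ distinct labels outside $B$. In particular, a nonzero vector of $V^J$ is annihilated by the positions of fewer than $J$ labels.
\end{observation}

Fix a nonzero $\alpha\in V$. For a set $U\subseteq\Omega\setminus B$ of size $J-1$, let $y^{B,U}$ be the codeword that vanishes on $B\cup U$ and equals $\alpha$ at $v_0$. Low rank gives linear relations among these codewords that do not depend on $B$.

\begin{lemma}\label{lem:relation}
Let $\Pi\subseteq\Omega$, and let $\mathcal{U}$ be a family of more than $R^2$ subsets of $\Pi$ of size $J-1$. There are $\lambda_U\in\F_p$, not all zero, such that
\[
\sum_{U\in\mathcal{U}}\lambda_U\,y^{B,U}=0\qquad\text{for every admissible $B$ disjoint from $\Pi$.}
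\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ range over the sets in \eqref{eq:XY} that avoid $\Pi$. Write $y(U,X,Y)$ for $y^{P\cup X\cup Y,\,U}$. This is the image of one fixed word under $\Int_S$, where $S=P\cup X\cup Y\cup U\cup\{v_0\}$. Let $\mathcal{G}$ be the span of the functions
\[
(U,X)\longmapsto\psi(y(U,X,Y)),
\]
over all $Y$ and all $\psi\in(V^s)^*$.

Apply Definition~\ref{def:rank} with $T=X\cup U\cup\{v_0\}$ and $T'=Y\cup P$. It shows that every $g\in\mathcal{G}$ is a linear function of $a^{X\cup U\cup\{v_0\}}$. So $\dim\mathcal{G}\le R$.

Now apply it with $T=X\cup P$ and $T'=Y\cup U\cup\{v_0\}$. It shows that, for each $g\in\mathcal{G}$ and each $U$, the function $X\mapsto g(U,X)$ is a linear function of $a^{X\cup P}$. Such functions of $X$ form a space $\mathcal{X}$ with $\dim\mathcal{X}\le R$.

Each $U$ thus defines a linear map $\mathcal{G}\to\mathcal{X}$, namely $g\mapsto g(U,\cdot)$. Any family of more than $R^2$ such maps is linearly dependent, and a dependence gives the required $\lambda_U$.
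\end{proof}

\subsection{Pinning a Few Columns}\label{sec:pinning}

Fix a prime $\rho$ with $Q^{0.01}\le\rho\le2Q^{0.01}$, and let $N=4\rho^2$. Choose an admissible $B$ uniformly at random, and list its columns in a uniformly random order as $\xi_1,\dots,\xi_b$.

A \emph{seed} of length $n$ is a possible value $\omega$ of $(\xi_1,\dots,\xi_n)$. An admissible set is \emph{consistent} with $\omega$ if every entry of $\omega$ is one of its columns. A tuple of columns is \emph{realizable} if its labels are distinct, none of them occurs in $\omega$, and all its entries are columns of a single consistent set. Let $\mu$ be the distribution of $\xi_{n+1}$ given $\omega$. For a label $u$ that does not occur in $\omega$,
\begin{equation}\label{eq:mu}
\mu(u,L)=\frac{\Pr[u\notin B\text{ and }L^B_u=L\mid\omega]}{b-n}.
\end{equation}

\begin{lemma}\label{lem:seed}
There is a seed $\omega$ of length $n$, with $Q^{3/4}\le n\le3Q^{3/4}$, that has the following properties.
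\begin{itemize}
\item[(i)] A tuple of $N$ independent samples from $\mu$ is realizable with probability at least $1-Q^{-0.7}$. The same then holds for shorter tuples.
\item[(ii)] In any family of disjoint subsets $E\subseteq\Omega$ of size one or two, all but at most $Q^{0.77}$ members satisfy $\Pr[E\cap B=\emptyset\mid\omega]\ge\beta^{|E|}/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_i=\mathrm{H}(\xi_{i+1}\mid\xi_1,\dots,\xi_i)$. The columns are exchangeable, so $H_i$ is nonincreasing. There are at most $sQ^{Jh}$ possible columns and $h\le\log_2Q$, so $H_0\le Q^{2\gamma}$.

Let $n_0=\lceil Q^{3/4}\rceil$, and note that $2n_0+N<b$. The sum of $H_n-H_{n+N}$ over $n_0\le n<2n_0$ is at most $NH_0$. So we can fix $n$ in this range with $H_n-H_{n+N}\le NH_0/n_0$.

Given $\omega$, each of the next $N$ columns has distribution $\mu$. The divergence of their joint distribution from $\mu^N$, averaged over $\omega$, equals
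\[
NH_n-\sum_{i=0}^{N-1}H_{n+i}\le\frac{N^2H_0}{n_0}\le\tfrac13Q^{-0.7}.
\]
The distribution of $B\setminus P$ is $\nu$ conditioned on an event of measure at least $(s+1)^{-2}$. So the divergence from $\nu$ of its distribution given $\omega$, averaged over $\omega$, is at most
\[
\mathrm{I}(B;\omega)+2\log(s+1)\le nH_0+2\log(s+1)\le\tfrac13Q^{0.76}.
\]
By Markov's inequality, there is a seed for which the first divergence is at most $Q^{-0.7}$ and the second is at most $Q^{0.76}$.

The next $N$ columns always form a realizable tuple, so (i) follows from (D1). By (D2) and (D3), each set that violates (ii) contributes at least $\beta^4/2\ge\delta^4/32$ to the second divergence. There are therefore at most $32\delta^{-4}Q^{0.76}\le Q^{0.77}$ such sets.
\end{proof}

Fix this seed from now on. By \eqref{eq:mu}, a property that holds for fewer than $J$ columns of each consistent set has $\mu$-probability at most
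\begin{equation}\label{eq:rare}
\frac{J}{b-n}\le Q^{-1+3\gamma}.
\end{equation}

\subsection{There Are Only About \texorpdfstring{$Q$}{Q} Positions}\label{sec:collisions}

Call two positions $L,L'$ \emph{close} if $\dim(L\cap L')\ge0.6h$. The next lemma does not use \eqref{eq:lowrank}.

\begin{lemma}\label{lem:collision}
Let $\mu'$ be a distribution on columns with $\mu'\le8\mu$ pointwise. Two independent samples from $\mu'$ have close positions with probability at least $Q^{-1}-Q^{-1.05}$.
\end{lemma}

\begin{proof}
Let $L,L'$ be the two positions, and let $w$ be a uniform nonzero vector of $L'$. Independently, choose a uniformly random ordered tuple of $J-2$ distinct columns of the seed. Let $Z_i$ be the span of the first $i$ of their positions, and let $Z=Z_{J-2}$. We estimate $\Pr[w\in L+Z]$ in two ways.

\emph{Lower bound.} Fix $Z$. By Observation~\ref{obs:mds}, the quotient $\cE/Z$ has $Q^2$ elements, and every position in the support of $\mu$ maps into it injectively. For nonzero $z\in\cE/Z$, let $\phi(z)$ be the probability that the image of $L$ contains $z$. Then $\sum_z\phi(z)=Q-1$. By the Cauchy--Schwarz inequality,
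\[
\Pr[w\in L+Z]=\frac{1}{Q-1}\sum_{z\ne0}\phi(z)^2\ge\frac{Q-1}{Q^2-1}=\frac1{Q+1}.
\]

\emph{Upper bound.} If the two sampled columns form a realizable pair, then $L,L',Z$ are independent, and so $w\notin L+Z$. By Lemma~\ref{lem:seed}(i), the pair is not realizable with probability at most $64Q^{-0.7}$.

Fix a pair that is not realizable and whose positions are not close. Then $\Pr[w\in L]\le Q^{-0.4}$. Now fix $w\notin L$, and suppose that $w\notin L+Z_{i-1}$ for some $i\le J-2$. Let $L_1,L_2$ be the positions of two distinct seed columns that have not yet been chosen. Together with $L$ and the $i-1$ positions already chosen, they are at most $J$ positions of one consistent set, with distinct labels. So they are independent, and
\[
(L+Z_{i-1}+L_1)\cap(L+Z_{i-1}+L_2)=L+Z_{i-1}.
\]
Hence at most one choice of the $i$-th column puts $w$ in $L+Z_i$. Summing over $i$, the probability that $w\in L+Z$ is at most $J/(n-J)\le Q^{-0.4}$.

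Combining the two bounds gives
\[
\frac1{Q+1}\le\Pr[L,L'\text{ are close}]+64Q^{-0.7}\cdot2Q^{-0.4},
\]
which proves the lemma.
\end{proof}

\subsection{Low Rank Keeps Positions in Place}\label{sec:stable}

A \emph{random triple} $(u,L^0,L^1)$ is obtained by drawing a label $u$ from the label marginal of $\mu$, and then drawing $L^0,L^1$ independently from $\mu(\cdot\mid u)$. Each of $(u,L^0)$ and $(u,L^1)$ has distribution $\mu$. For a subspace $W\subseteq\cE$, call a pair of positions $(L,L')$ \emph{$W$-wide} if
\[
\dim(L+L'+W)>\dim W+1.1h.
\]

\begin{lemma}\label{lem:stable}
Assume \eqref{eq:lowrank}. There is a subspace $W\subseteq\cE$ with $\dim W\le Jh/10$ such that, for a random triple, $(L^0,L^1)$ is $W$-wide with probability at most $\delta^6$.
\end{lemma}

\begin{proof}
Suppose that there is no such $W$. Call a set of $J-1$ triples \emph{rigid} if, after deleting any $\kappa$ or fewer of them, the positions $L^0,L^1$ of the remaining triples span $\cE$.

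\begin{claim}\label{claim:rigid}
With probability at least $0.98$, a list of $\rho$ independent random triples contains a rigid set.
\end{claim}

\begin{proof}
Let $i=J/20$. Scan the first $\rho-J$ triples. Select a triple if it is wide with respect to the span of the positions selected so far, and stop after $i$ selections. This span always has dimension at most $2ih=Jh/10$. So each triple examined is selected with conditional probability greater than $\delta^6$. Since $i\delta^{-6}\le Q^{7\gamma}$, Markov's inequality shows that we make $i$ selections with probability at least $0.99$. Condition on a successful scan. The selected positions span a space of dimension at least $1.1ih$.

Add $J-1-i$ of the last $J$ triples, with indices fixed in advance. Now fix a way to delete at most $\kappa$ of the $J-1$ triples. At most $Q^{J-1.1i+2\kappa}$ vectors of $V^J$ are annihilated by the positions of the remaining selected triples. By Observation~\ref{obs:mds} and \eqref{eq:rare}, each nonzero one is annihilated by the position $L^0$ of an added triple with probability at most $Q^{-1+3\gamma}$, independently for different triples. There are at most $2^J$ ways to delete. So the set fails to be rigid with probability at most
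\[
2^J\,Q^{J-1.1i+2\kappa-(1-3\gamma)(J-1-i-\kappa)}\le2^J\,Q^{-0.1i+3\kappa+1+3\gamma J}\le\big(2Q^{-0.004}\big)^J\le0.01.
\]
Here we used $0.1i=0.005J$ and $1\le\kappa=\gamma J$.
\end{proof}

Call a list of triples \emph{free} if every way of choosing one of the two columns from each triple gives a realizable tuple.

\begin{claim}\label{claim:free}
With probability at least $0.9$, a list of $\rho^2$ independent random triples is free.
\end{claim}

\begin{proof}
Draw $N=4\rho^2$ independent random triples. Let $\mathcal{A}\subseteq\{0,1\}^N$ be the set of choices that give a realizable tuple. A fixed choice gives $N$ independent samples from $\mu$. So by Lemma~\ref{lem:seed}(i), the expected density of $\mathcal{A}$ is at least $1-Q^{-0.7}$.

Let $I$ be a uniformly random subset of $[N]$, independent of the triples. By Lemma~\ref{lem:pajor}, $\mathcal{A}$ shatters $I$ with probability at least $1-Q^{-0.7}$. Also $|I|\ge\rho^2$ with probability at least $0.99$. When both events hold, the first $\rho^2$ triples indexed by $I$ form a free list. For each fixed $I$ these are independent random triples, and the claim follows.
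\end{proof}

Draw $\rho^2$ independent random triples, indexed by $\F_\rho^2$. The graphs of the polynomials of degree at most $\kappa$ over $\F_\rho$ give $\rho^{\kappa+1}$ sublists of size $\rho$, any two of which share at most $\kappa$ triples. By Claim~\ref{claim:rigid} and Markov's inequality, at least half of these sublists contain a rigid set, with probability at least $0.96$. By Claim~\ref{claim:free}, we can fix an outcome in which this happens and the whole list is free.

The labels in a free list are distinct. Let $\Pi$ be the set of these labels, and write the triples as $(u,L^0_u,L^1_u)$ for $u\in\Pi$. Choose one rigid set from each sublist that has one. This gives a family $\mathcal{U}$ of $(J-1)$-subsets of $\Pi$, any two of which share at most $\kappa<J-1$ labels. By \eqref{eq:lowrank},
\[
|\mathcal{U}|\ge\rho^{\kappa+1}/2\ge Q^{\kappa/100}>R^2.
\]

For each $\sigma\in\{0,1\}^\Pi$, choose an admissible $B_\sigma$ that has all the columns $(u,L_u^{\sigma_u})$, $u\in\Pi$. It is disjoint from $\Pi$. Let $y_U(\sigma)\in V^J$ be the restriction of $y^{B_\sigma,U}$ to $O$. This is the unique vector that has $v_0$-component $\alpha$ and is annihilated by $L_u^{\sigma_u}$ for all $u\in U$. In particular, $y_U(\sigma)$ is nonzero and \emph{depends only on $\sigma|_U$}.

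Lemma~\ref{lem:relation} gives a nontrivial relation $\sum_U\lambda_Uy_U(\sigma)=0$ that holds for all $\sigma$. Choose $U$ with $\lambda_U\ne0$, and set the bits outside $U$ to zero. The relation expresses $y_U$ as a sum of functions that each depend on at most $\kappa$ bits. So the multilinear expansion
\[
y_U(\sigma)=\sum_{I\subseteq U}w_I\prod_{u\in I}\sigma_u,\qquad w_I\in V^J,
\]
has degree at most $\kappa$. Let $I$ be maximal under inclusion with $w_I\ne0$, so that $|I|\le\kappa$. By maximality, for \emph{every} $\tau\in\{0,1\}^{U\setminus I}$,
\[
w_I=\sum_{\sigma'\in\{0,1\}^I}(-1)^{|I|-|\sigma'|}\,y_U(\sigma',\tau),
\]
where $|\sigma'|$ is the number of ones in $\sigma'$. For $u\in U\setminus I$, every term on the right is annihilated by $L_u^{\tau_u}$. Since $\tau$ is arbitrary, the nonzero vector $w_I$ is annihilated by both $L_u^0$ and $L_u^1$, for every $u\in U\setminus I$. This contradicts the rigidity of $U$.
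\end{proof}

\subsection{Proof of Theorem~\ref{thm:codes}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Assume \eqref{eq:lowrank}, and let $W$ be given by Lemma~\ref{lem:stable}. Call a column $(u,L)$ in the support of $\mu$ \emph{tame} if
\begin{itemize}
\item[(a)] $\dim(L\cap W)\le h/10$, and
\item[(b)] for $L'$ drawn from $\mu(\cdot\mid u)$, the pair $(L,L')$ is $W$-wide with probability at most $\delta^3$.
\end{itemize}
Any $J$ columns of an admissible set have independent positions, and $\dim W\le Jh/10$. So fewer than $J$ of its columns violate (a). By \eqref{eq:rare} for (a) and Markov's inequality for (b), the columns that are not tame have total $\mu$-mass at most $2\delta^3$.

Call a label \emph{usable} if its tame columns have total $\mu$-mass at least $1/(4s)$. By \eqref{eq:mu} and Lemma~\ref{lem:seed}(ii), all but $n+Q^{0.77}$ labels of $\Omega$ have $\mu$-mass at least $\beta/(2b)\ge1/(2s)$. At most $8\delta^3s$ labels have more than $1/(4s)$ of mass on columns that are not tame. So the number of usable labels is at least
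\[
s-2J-n-Q^{0.77}-8\delta^3s\ge(1+3\delta/4)Q.
\]
Form a graph on the usable labels. Join $u\ne u'$ if there are tame columns $(u,L)$ and $(u',L')$ with $L$ close to $L'$.

\begin{claim}\label{claim:matching}
This graph has a matching with at least $\delta Q/4$ edges.
\end{claim}

\begin{proof}
Let $A$ be an independent set with $|A|\ge Q$. Define $\mu'$ by choosing $u\in A$ uniformly, and then drawing a column from $\mu$ conditioned on being tame and having label $u$. Then $\mu'\le(4s/|A|)\mu\le8\mu$. Two samples from $\mu'$ can have close positions only if they have the same label. So Lemma~\ref{lem:collision} gives $1/|A|\ge Q^{-1}-Q^{-1.05}$.

Hence every independent set has size at most $(1+\delta/4)Q$. The labels missed by a maximal matching form an independent set, so such a matching covers at least $\delta Q/2$ labels.
\end{proof}

For each edge $\{u,u'\}$ of this matching, fix tame columns $(u,L)$ and $(u',L')$ with close positions. Say that the edge is \emph{tight} for an admissible $B$ if $u,u'\notin B$ and neither $(L,L^B_u)$ nor $(L',L^B_{u'})$ is $W$-wide.

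Draw $B$ from its distribution given $\omega$. By Lemma~\ref{lem:seed}(ii), all but $Q^{0.77}$ edges of the matching avoid $B$ with probability at least $\beta^2/2\ge\delta^2/8$. By \eqref{eq:mu}, given $u\notin B$, the position $L_u^B$ has distribution $\mu(\cdot\mid u)$. So by (b), each of these edges is tight with probability at least $\delta^2/8-2\delta^3\ge\delta^2/10$. The expected number of tight edges is at least $\delta^3Q/50\ge J/2$. Fix a set $B$ with at least $J/2$ tight edges.

Consider a tight edge, and work in $\cE/W$. The images of $L+L^B_u$ and of $L'+L^B_{u'}$ each have dimension at most $1.1h$. Both contain the image of $L\cap L'$, which has dimension at least $0.6h-0.1h=0.5h$ by (a). So the image of $L^B_u+L^B_{u'}$ has dimension at most $1.7h$.

Now take $J/2$ tight edges. Their $J$ endpoints are distinct labels outside $B$, and their positions span a space of dimension at most
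\[
\dim W+\frac J2\cdot1.7h\le0.95Jh.
\]
By Observation~\ref{obs:mds}, these positions span $\cE$, which has dimension $Jh$. This contradiction shows that \eqref{eq:lowrank} is false, and proves the theorem.
\end{proof}

\appendix
\section{An Optimal-Rate Scheme with Short Shares}\label{sec:construction}

We recall the construction used in Corollary~\ref{cor:amortization}. It is not new: it follows the Shamir-based approach of~\cite{FIKW22} and the trace repair method of~\cite{GW16}.

Let $b=s-dt\ge2$, $q^j\ge s$ and $\ell=jb$. Let $\mathbb{K}=\F_{q^j}$, and let $\mathbb{E}=\mathbb{K}(\zeta)$ be an extension of degree $b$. Fix distinct $\alpha_1,\dots,\alpha_s\in\mathbb{K}$ and a basis $\eta_1,\dots,\eta_\ell$ of $\mathbb{E}$ over $\F_q$. By Lagrange interpolation, there are $\lambda_v\in\mathbb{E}$ such that $g(\zeta)=\sum_v\lambda_vg(\alpha_v)$ for every $g\in\mathbb{E}[X]$ of degree less than $s$.

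\paragraph{Sharing.} To share $x\in\F_q$, choose a uniformly random polynomial over $\mathbb{E}$ of degree at most $t$ whose value at $\zeta$ is $x$. Server $v$ receives its value at $\alpha_v$. This is linear and $t$-private, and the share size is $\ell$.

\paragraph{Evaluation.} Substituting the sharing polynomials of instance $i$ into $f_i$ gives a polynomial $g_i$ of degree at most $dt$ with $g_i(\zeta)=f_i(\mathbf{x}^{(i)})$. Let $g=\sum_i\eta_ig_i$. Server $v$ computes $g(\alpha_v)$ from its shares and sends $z_v=\Tr_{\mathbb{E}/\mathbb{K}}(\lambda_vg(\alpha_v))$, which is $j$ symbols of $\F_q$.

\paragraph{Reconstruction.} For $0\le a<b$, the polynomial $X^ag$ has degree less than $s$. Hence
\[
\Tr_{\mathbb{E}/\mathbb{K}}(\zeta^ag(\zeta))=\sum_{v=1}^s\alpha_v^az_v.
\]
These $b$ traces determine $g(\zeta)=\sum_i\eta_if_i(\mathbf{x}^{(i)})$ linearly, and so they determine all $\ell$ outputs. The download rate is $\ell/(js)=(s-dt)/s$.

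\end{document}
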